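# Bi-lattices and the classification of rational spin chains with perfect state transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** An increasing sequence of integers with odd gaps defines $XX$ spin chains of every length with perfect state transfer. We find all the sequences for which the magnetic fields and the squared couplings are rational functions of the length. They are the para-Krawtchouk and para-Racah grids, modified at finitely many points of their own two sub-lattices. Rationality of the first field and of the first squared coupling already forces this conclusion.

## 1. Introduction

Spin chains with perfect state transfer (PST) are plentiful, but few of them are known in closed form. Any spectrum with odd integer gaps can be realized by an $XX$ chain, and the couplings are then computed by an algorithm from the theory of orthogonal polynomials [9, 16]. We determine here the infinite grids for which this algorithm returns rational formulas.

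The first examples are the Krawtchouk and dual Hahn chains of Albanese, Christandl, Datta and Ekert [1]. Vinet and Zhedanov [17] replaced the uniform grid by a bi-lattice, made of two interlaced arithmetic progressions. They found that the recurrence coefficients remain rational, in contrast with those of the bi-lattice polynomials of Smet and Van Assche [13]. Their para-Krawtchouk polynomials were extended to quadratic bi-lattices by Lemay, Vinet and Zhedanov [10], and then to $q$-quadratic and Bannai–Ito grids [11, 12]. Further chains are obtained by deleting eigenvalues, an operation known as spectral surgery [16].

These families are now well understood. The modules they carry were decomposed by Beaulac et al. [2]. Their orthogonality functionals were shown to be classical by Castillo, Filipuk and Mbouna [4] and by Castillo and Gordillo-Núñez [5]. These works start from a given lattice and a second-order difference or structural equation. They do not say whether three interlaced progressions, a cubic grid or some irregular sequence could also give rational couplings. To our knowledge this question has remained unanswered.

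We answer it without assuming a difference equation, periodicity, or any growth rate for the grid. The result turns the constructions of [17] and [10] into a characterization.

Section 2 recalls the link between PST and orthogonal polynomials and states the theorem. Section 3 shows that the grids in our list give rational chains. The converse takes three steps. In Section 4, a count of prime divisors shows that the grid is eventually a linear or quadratic multi-lattice. In Section 5, a continuation to complex lengths reduces the number of sub-lattices to two. Section 6 locates the finitely many remaining eigenvalues.

## 2. Orthogonal polynomials and chains built on a fixed grid

On the one-excitation subspace, the Hamiltonian of an $XX$ chain with sites $0,\dots,N$ is a Jacobi matrix $J$. Its diagonal entries are the fields $B_n$, and its off-diagonal entries are the couplings $J_n>0$. With $U_n=J_n^2$, the associated monic polynomials satisfy
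$$P_{n+1}(x)+B_nP_n(x)+U_nP_{n-1}(x)=xP_n(x). \tag{2.1}$$

PST occurs at time $\pi$ if and only if $J$ is mirror-symmetric and its consecutive eigenvalues differ by odd integers [9]. There is exactly one mirror-symmetric Jacobi matrix with a given spectrum $x_0<\dots<x_N$. Its polynomials are orthogonal with respect to the weights [16]
$$w_s=\frac1{Z_N}\prod_{t\ne s}\frac1{|x_t-x_s|},\qquad Z_N=\sum_{s=0}^N\prod_{t\ne s}\frac1{|x_t-x_s|}. \tag{2.2}$$

By a *grid* we mean an infinite sequence of integers $x_0<x_1<\cdots$ with $x_s\equiv s \pmod 2$. Each truncation $X_N=\{x_0,\dots,x_N\}$ defines a chain with PST, whose coefficients we denote by $B_n(N)$ and $U_n(N)$.

A sequence is *quasi-rational* if, for some $M$, it eventually agrees with a rational function on each residue class modulo $M$. Quasi-polynomial sequences are defined in the same way. Residue classes must be allowed, since the formulas of [17] already depend on the parity of $N$.

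**Theorem.** *For any grid, the following conditions are equivalent.*

*(i) The two sequences $B_0(N)$ and $U_1(N)$ are quasi-rational.*

*(ii) There is an arithmetic progression of lengths $N$ along which, for each fixed $n$, both $B_n(N)$ and $U_n(N)$ eventually agree with rational functions of $N$.*

*(iii) For each parity of $N$, the coefficients $B_n(N)$ and $U_n(N)$ are given, for all large $N$ and all $n$, by rational functions of the two variables $n,N$.*

*(iv) There are polynomials*
$$p(k)=hk+\alpha,\quad q(k)=hk+\beta\qquad\text{or}\qquad p(k)=h(k+a)^2+c,\quad q(k)=h(k+b)^2+c$$
*such that $x_{2k}=p(k)$ and $x_{2k+1}=q(k)$ for all large $k$, and every $x_s$ belongs to $p(\mathbb Z)\cup q(\mathbb Z)$.*

Clearly (iii) implies (i) and (ii). We shall prove that (iv) implies (iii), and that each of (i) and (ii) implies (iv).

Our main tool is a divided difference. Put $f(x_s)=(-1)^s$, so that $f(x)=(-1)^x$ on a grid. For a finite set $X$ on which $f$ is defined, let
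$$\langle X\rangle=\sum_{x\in X}f(x)\prod_{y\in X\setminus\{x\}}\frac1{y-x}.$$
Then $Z_N=\langle X_N\rangle$. The definition gives at once, for $D\subset X_N$ and $u,v\in X$,
$$\langle X_N\setminus D\rangle=Z_N\sum_sw_s\prod_{z\in D}(z-x_s), \tag{2.3}$$
$$\langle X\setminus\{u\}\rangle-\langle X\setminus\{v\}\rangle=(u-v)\langle X\rangle. \tag{2.4}$$
We also set $r_N=Z_{N-1}/Z_N>0$.

**Lemma 1.** *(a) Let $(x_s)$ be an increasing real sequence such that $x_N$ and $r_N$ are quasi-rational. Then every moment $\sum_s w_sx_s^k$ is quasi-rational in $N$, and so is $\langle X_N\setminus D\rangle/Z_N$ for every fixed $D$. In particular, the hypothesis survives the deletion of an initial segment.*

*(b) If a grid satisfies (i) or (ii), then $x_N$ is quasi-polynomial and $r_N$ is quasi-rational.*

*Proof.* By (2.3),
$$\sum_sw_s\prod_{i<k}(x_{N-i}-x_s)=\frac{Z_{N-k}}{Z_N}=r_N\cdots r_{N-k+1}. \tag{2.5}$$
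This triangular system determines the moments. Together with (2.3), it proves (a).

For (b), note that an algebraic function taking integer values at all large terms of an arithmetic progression is a polynomial. Indeed, its finite differences of high order are integers tending to zero.

Assume (i). The mean and variance of the weights are $B_0(N)$ and $U_1(N)$. The weights of the chain of length $N-1$ are $w_s(x_N-x_s)/r_N$. Hence
$$x_N=B_0(N)+r_N,\qquad U_1(N)=r_N\,\big(B_0(N)-B_0(N-1)\big). \tag{2.6}$$
Since $U_1(N)>0$, both $r_N$ and $x_N$ are quasi-rational, and so $x_N$ is quasi-polynomial.

Assume (ii), for a progression with difference $M$. All the moments are rational along this progression. The weights for $N-M$ are those for $N$ multiplied by the polynomial
$$\frac{Z_N}{Z_{N-M}}\prod_{i<M}(x_{N-i}-x).$$
Comparing the moments of orders $0,\dots,M$ gives a linear system for its coefficients, with a positive definite Hankel matrix. These coefficients are therefore rational in $N$. The ordered roots $x_{N-i}$ are then, for large $N$, algebraic functions of $N$ with integer values, hence polynomials. Formula (2.5) with $k\le M$ now shows that $r_N$ is quasi-rational. ∎

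## 3. Finite bi-lattices and their Christoffel transforms

Suppose that $x_{2k}=p(k)$ and $x_{2k+1}=q(k)$ for large $k$, with $p,q$ as in (iv). The polynomials $p/2$ and $(q-1)/2$ are integer-valued at large integers, hence on all of $\mathbb Z$. Thus $p(\mathbb Z)$ and $q(\mathbb Z)$ are disjoint, with $f=1$ on the first set and $f=-1$ on the second. We make an affine change of the variable $x$, carrying $f$ along, and obtain one of the normal forms
$$
\begin{aligned}
&p(k)=k+a, && q(k)=k+b, && a-b\notin\mathbb Z &&\text{(linear case)},\\
&p(k)=(k+a)^2, && q(k)=(k+b)^2, && a\pm b\notin\mathbb Z &&\text{(quadratic case)}.
\end{aligned}\tag{3.1}
$$

We may shift $a$ and $b$ independently by integers. We only use *admissible* values, for which the points $p(k),q(k)$ with $k\ge0$ are all distinct. In the quadratic case this asks that $2a\notin\mathbb Z$ or $a\ge0$, and likewise for $b$. Put $\delta=b-a$ and
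$$X(n,n')=\{p(0),\dots,p(n-1)\}\cup\{q(0),\dots,q(n'-1)\}.$$
Every finite subset of $p(\mathbb Z)\cup q(\mathbb Z)$ lies in such a set for suitable admissible $a,b$. When $2a\in\mathbb Z$ in the quadratic case, take $a\in\{0,\frac12\}$, and likewise for $b$.

For $N=2j+1$ define
$$A_n=\frac{(N-n)(j+\delta-n)\,\theta_n}{2(N-2n)},\qquad C_n=A_{N-n},\qquad B_n=p(0)+A_n+C_n,\qquad U_n=A_{n-1}C_n,$$
where $\theta_n=1$ in the linear case and $\theta_n=n+a+b$ in the quadratic case. Explicitly,
$$U_n=\frac{n(N+1-n)\big((j+1-n)^2-\delta^2\big)\,\theta_{n-1}\theta_{N-n}}{4(N-2n)(N+2-2n)},$$
and, in the two cases respectively,
$$B_n=\frac{a+b+j}2,\qquad B_n=\frac{\delta^2+(a+b)(a+b+N-1)}4+\frac{n(N-n)}2 .$$
These are the para-Krawtchouk [17] and para-Racah [10] coefficients. By (3.1), $A_n\ne0$ for $0\le n<N$, and $U_n\neq 0$ for $1\le n\le N$.

We need the values of the polynomials at the lattice points. Writing $P_n(x)=(-1)^nA_0\cdots A_{n-1}R(n)$ turns (2.1) into
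$$(x-p(0))R(n)=A_n\big(R(n)-R(n+1)\big)+C_n\big(R(n)-R(n-1)\big).$$
In the variable $v=n-N/2$, the operator on the right preserves even polynomials. Indeed, the image of such a polynomial is even and has at most a simple pole, at $v=0$, so it has none. Expansion at infinity shows that $v^{2k}$ is sent to $(p(k)-p(0))v^{2k}$ plus lower terms.

For $k\le j$ there is therefore an eigenpolynomial $R_k(n)$ of degree $2k$ with eigenvalue $p(k)-p(0)$, and its coefficients are rational in $N$. It cannot vanish at all of $0,\dots,N$, so the recurrence gives $R_k(0)\ne0$. Thus
$$P_n(p(k))=(-1)^nA_0\cdots A_{n-1}\,\frac{R_k(n)}{R_k(0)},\qquad 0\le n\le N+1. \tag{3.2}$$

The coefficients $B_n,U_n$ are invariant under $a\leftrightarrow b$. In the quadratic case they are also invariant under $(a,b)\mapsto(-j-a,-j-b)$. In the linear case we have $P_n(a+b+j-x)=(-1)^nP_n(x)$. Hence formulas of the form (3.2) also hold at $q(k)$, $p(j-k)$ and $q(j-k)$.

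Since $A_N=0$, the zeros of $P_{N+1}$ are the points of $X=X(j+1,j+1)$. For $0<a<b<a+1$ the coefficients define a mirror-symmetric Jacobi matrix. By (2.2), the $P_n$ are then orthogonal, with squared norms $U_1\cdots U_n$, for the functional
$$\mathcal L(\phi)=\frac1{\langle X\rangle}\sum_{x\in X}f(x)\phi(x)\prod_{y\in X\setminus\{x\}}\frac1{y-x}.$$
These relations are rational identities in $a,b$, and $\langle X\rangle\neq0$ by formula (6.1) below. So they hold for all admissible values.

*Proof that (iv) implies (iii).* Fix the parity of $N$. For large $N$ we can write
$$X_N=X(j+1,j+1)\setminus D,\qquad 2j+1=N+d,$$
where $d=|D|$ is fixed. Each point of $D$ is of the form $p(k)$, $q(k)$, $p(j-k)$ or $q(j-k)$, with $k$ fixed.

Let $P_n,B_n,U_n$ refer to $X(j+1,j+1)$, and let tildes refer to the chain with spectrum $X_N$. There is nothing to prove if $d=0$. Otherwise, put $D(x)=\prod_{z\in D}(x-z)$. The weights of the chain are proportional to those of $\mathcal L$ multiplied by $D(x)$. We thus have Christoffel's formula
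$$D(x)\tilde P_n(x)=P_{n+d}(x)+c_1(n)P_{n+d-1}(x)+\dots+c_d(n)P_n(x),\qquad 0\le n\le N+1.$$

The vanishing of the right side on $D$ gives $d$ linear equations for the $c_i(n)$. This system is nonsingular. Indeed, a combination of $P_n,\dots,P_{n+d-1}$ that vanishes on $D$ equals $D(x)Q(x)$ with $\deg Q<n$. The polynomial $Q$ is orthogonal to itself for the positive weights of the chain, so it is zero.

Divide each equation by its nonzero factor $A_0\cdots A_{n-1}/R_k(0)$ from (3.2). The entries of the system are then rational in $n,N$, and so are the $c_i(n)$. A comparison of subleading coefficients and of norms gives
$$\tilde B_n=B_{n+d}+c_1(n)-c_1(n+1),\qquad \tilde U_n=U_n\,\frac{c_d(n)}{c_d(n-1)},$$
which proves (iii). ∎

Christoffel transforms at lattice points are used in a similar way in [16] and, for classical discrete measures, in [6]. Note that (iv) allows more than the deletion of points from a para-Racah spectrum. For instance, the grid
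$$2^2,\ 7^2,\ 10^2,\ 11^2,\ 14^2,\ 17^2,\ 20^2,\ \dots$$
satisfies (iv) with $p(k)=(6k+2)^2$ and $q(k)=(6k+5)^2$. Its points $7^2=q(-2)$ and $10^2=p(-2)$ come from the reflected branches of the two parabolas.

## 4. Arithmetic restrictions. Multi-lattices

We turn to the converse. By Lemma 1, there are an even integer $M$ and polynomials $p_i$ over $\mathbb Q$ such that $x_{Mk+i}=p_i(k)$ for $0\le i<M$ and large $k$. Since the grid is increasing, the $p_i$ have a common leading term $hk^d$, with $h>0$ and $d\ge1$.

**Proposition 2.** *If $r_N$ is quasi-rational, then either $d=1$, or $d=2$ and $p_i(k)=h(k+a_i)^2+c$ with $c$ independent of $i$.*

We use the following consequence of the estimates of Weil and Bombieri [3, 7]. If $\varpi$ is prime and $G\in\mathbb F_\varpi[k,l]$ is absolutely irreducible of degree at least 2, then the number of its zeros in a square of side $N\le\varpi$ is
$$N^2/\varpi+O(\varpi^{1/2}\log^2\varpi), \tag{4.1}$$
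with a constant depending only on the degree.

*Proof.* Let $\mathcal S_N$ be the set of odd primes that divide some difference $x_s-x_t$ with $s,t\le N$ and $s-t$ odd. Newton's interpolation formula reads
$$(-1)^s=\sum_{n=0}^NZ_n\prod_{i<n}(x_i-x_s),\qquad 0\le s\le N.$$
If $\varpi\in\mathcal S_N$, the interpolating polynomial takes the values $1$ and $-1$ at two points congruent modulo $\varpi$. So $\varpi$ divides the denominator of some $Z_n=1/(r_1\cdots r_n)$ with $n\le N$. It therefore divides the numerator of one of $r_1,\dots,r_N$.

The $r_n$ are rational numbers, so the rational functions representing them have rational coefficients. Their numerators thus grow at most polynomially, and
$$\sum_{\varpi\in\mathcal S_N}\log\varpi=O(N\log N). \tag{4.2}$$

Take $i,i'$ of opposite parities, and factor $p_i(k)-p_{i'}(l)$ into absolutely irreducible factors over a number field $K$. Suppose that some factor $G$ is of one of two kinds:

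1. $\deg G\ge2$;
2. $G=k-\zeta l-\lambda$, where $d\geq3$ and $\zeta$ is a primitive $d$-th root of unity.

Put $\eta=1/(4d)$. Let $N$ be large, and let $\varpi\in(N,N^{1+\eta}]$ be a prime that splits completely in $K$. Reduce $G$ modulo a prime ideal above $\varpi$. We claim that the reduction has a zero with $N<k,l\le2N$.

In the first case, the reduction remains absolutely irreducible of the same degree by Noether's theorem. The main term of (4.1) exceeds the error, which proves the claim.

In the second case, the zeros form a coset of the lattice $\{k\equiv\zeta l\}\subset\mathbb Z^2$, which has index $\varpi$. At a nonzero vector of this lattice, the $d$-th cyclotomic form is a nonzero multiple of $\varpi$. Such a vector therefore has length $\gg\varpi^{1/d}$. By Minkowski's second theorem, the lattice has a basis of vectors of length $O(\varpi^{1-1/d})=o(N)$. Hence the coset meets the square.

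All these primes thus belong to $\mathcal S_{3MN}$. By the prime ideal theorem, the sum of their logarithms is $\gg N^{1+\eta}$. This contradicts (4.2).

It follows that $p_i(k)-p_{i'}(l)$ is a product of linear factors. Its top homogeneous part is $h(k^d-l^d)$, so the absence of factors of the second kind gives $d\le2$. If $d=2$, write $p_i(k)=h(k+a_i)^2+c_i$. The polynomial $p_i(k)-p_{i'}(l)$ is reducible only when $c_i=c_{i'}$. This holds whenever $i-i'$ is odd, so all the $c_i$ coincide. ∎

## 5. Reduction to two sub-lattices

After deleting an initial segment and making an affine change of variable, we are in the situation of the next proposition. Integrality plays no role in it.

**Proposition 3.** *Let $0<\xi_0<\xi_1<\cdots$ be a real sequence with periodic gaps. Let $x_s=\xi_s$ for all $s$, or $x_s=\xi_s^2$ for all $s$. If $r_N$ is quasi-rational, then $\xi_{s+2}-\xi_s$ is constant.*

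*Proof.* We rescale so that $\xi_{s+m}=\xi_s+1$, where $m$ is even and is a multiple of the modulus for $r_N$. Put $a_j=\xi_j$ for $0\le j<m$.

- In the linear case, translate so that $0<a_j<1$, extend $\xi_s$ to all $s\in\mathbb Z$, and set $\alpha_j=a_j$, $\beta_j=1-a_j$.
- In the quadratic case, delete initial periods so that $a_0>\frac12$, and set $\alpha_j=\beta_j=a_j$.

Define
$$K_z(y)=\prod_{j}\frac{\Gamma(z+\alpha_j)\Gamma(z+\beta_j)}{\Gamma(z+\alpha_j-y)\Gamma(z+\beta_j+y)}=\prod_{k\ge0}\prod_j\Big(1-\frac y{z+k+\alpha_j}\Big)\Big(1+\frac y{z+k+\beta_j}\Big),$$
$$S(y)=\prod_j\sin\pi(y-a_j),\qquad \mu_s=\frac1{|S'(\xi_s)|},\qquad H_W(z)=\sum_s\mu_sW(\xi_s)K_z(\xi_s).$$
The $\mu_s$ have period $m$. We shall show that their Fourier coefficients
$$\hat\mu_k=\sum_{j=0}^{m-1}\mu_je^{2\pi ika_j}$$
vanish for $0<|k|<m/2$.

**Step 1: integer values of $z$.** Let $\ell$ be a positive integer. In the linear case, $K_0(y)/K_\ell(y)$ is the polynomial with zeros $\xi_s$, $-m\ell\le s<m\ell$, and these zeros form a translate of $X_{2m\ell-1}$. In the quadratic case it is $\prod_{s<m\ell}(1-y^2/\xi_s^2)$. In both cases $K_\ell$ is positive at these points $\xi_s$ and vanishes at all the others. Put
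$$W_0(y)=1\quad\text{(linear)},\qquad W_0(y)=y\prod_j\frac{\Gamma(y+a_j)}{\Gamma(y+1-a_j)}\quad\text{(quadratic)}.$$
By (2.2) and the reflection formula, $H_{W_0}(\ell)$ is a constant multiple of
$$Z_{2m\ell-1}\prod_{-m\ell\le s<m\ell}|\xi_s|\qquad\text{or}\qquad Z_{m\ell-1}\prod_{s<m\ell}\xi_s^2,$$
respectively. Hence $H_{W_0}(\ell+1)/H_{W_0}(\ell)$ is rational for large $\ell$.

In the linear case we take $W(y)=y^\sigma$, with $\sigma=1$ or $2$. In the quadratic case we take $W=W_0$, so that $W(y)\sim y^\sigma$ with $\sigma=1+\sum_j(2a_j-1)>1$. By Lemma 1(a), $H_W(\ell)/H_{W_0}(\ell)$ is rational for large $\ell$.

**Step 2: continuation to a half-plane.** Let $t=\operatorname{Re}z$ be large. Let $\kappa(y)$ be one of the $m$ gamma quotients in $K_z(y)$, with parameters $\alpha,\beta$. Since $|\alpha-\beta|<1$, we have for $y\ge1$
$$\Big|\frac{\kappa(y+1)}{\kappa(y)}\Big|^2=1-\frac{(2t+\alpha+\beta-1)(2y+1+\beta-\alpha)}{|z+\beta+y|^2}\le\exp\Big(-\frac{2ty}{5(|z|^2+y^2)}\Big).$$
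By Stirling's formula, $\kappa(y)$ is uniformly bounded for $0\le y\le2$. Multiply the above inequalities, compare the sum in the exponent with an integral, and exchange $\alpha$ and $\beta$ for $y<0$. This gives
$$|K_z(y)|\le C\,(1+y^2/|z|^2)^{-t/20},\qquad y\in\mathbb R.$$

Therefore $H_W$ and $H_{W_0}$ are holomorphic and of polynomial growth in a half-plane $\operatorname{Re}z\ge\ell_0$. On the real axis the same bound gives
$$H_W(\ell)=O(\ell^{(\sigma+1)/2}).$$

The terms of $H_{W_0}(\ell)$ are nonnegative, and $K_\ell(y)\to1$ for fixed $y$. So $H_{W_0}(\ell)$ is bounded below by a positive constant. The rational ratio found in Step 1 must then tend to 1. It follows that, at large integers, $H_W$ agrees with a function
$$R(z)\prod_i\frac{\Gamma(z+u_i)}{\Gamma(z+v_i)},$$
where $R$ is rational and $\sum(u_i-v_i)$ is real.

By Carlson's theorem [14], a function that is holomorphic and of polynomial growth in a right half-plane, and vanishes at the integers there, is zero. So the two functions agree in the whole half-plane, for a large enough integer $\ell_0$. The gamma product is either zero or asymptotic to a constant times a real power of $z$. The bound on the real axis therefore also holds on vertical lines:
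$$H_W(\ell_0+i\tau)=O(\tau^{(\sigma+1)/2}),\qquad \tau\to+\infty. \tag{5.1}$$

**Step 3: direct evaluation on the vertical line.** For fixed real $c$, Stirling's formula
$$\log\Gamma(w+c)=(w+c-\tfrac12)\log w-w+\tfrac12\log2\pi+O(1/\operatorname{Im}w)$$
holds uniformly for $\operatorname{Im}w\ge1$. It gives, uniformly in $u\in\mathbb R$,
$$K_{\ell_0+i\tau}(\tau u)=e^{i\tau\Phi(u)}g(u)\big(1+O(1/\tau)\big),$$
where
$$\Phi(u)=m\big(2u\arctan u-\log(1+u^2)\big),\qquad g(u)=(1+iu)^{-\nu}(1-iu)^{-\nu'},$$
with $\nu=\sum_j(\ell_0+\alpha_j-\frac12)$ and $\nu'=\sum_j(\ell_0+\beta_j-\frac12)$. The error term is holomorphic and obeys the same bound for $|\operatorname{Im}u|<\frac12$. Each of its derivatives is thus $O(1/\tau)$ as well. We may assume $\nu+\nu'\ge\sigma+3$. Note that
$$\Phi'(u)=2m\arctan u,\qquad \Phi''(u)=\frac{2m}{1+u^2}.$$

We sum over each progression $y\in a_j+\mathbb Z$ separately, with $u=y/\tau$. In the quadratic case only $y>0$ occurs. Van der Corput's test [15, Theorem 5.9] bounds $\sum e^{i\psi(n)}$ over an interval of length $Y\ge1$ by $O(Y\lambda^{1/2}+\lambda^{-1/2})$, provided $\psi''\asymp\lambda$. Hence sums of $e^{i\tau\Phi(y/\tau)}$ are

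- $O(\tau^{1/2})$ over subintervals of $|u|\le1$;
- $O(U\tau^{1/2})$ over subintervals of $U\le|u|\le2U$, for $U\ge1$.

The supremum and the total variation of the amplitude are $O(\varepsilon^\sigma\tau^\sigma)$ on $|u|\le2\varepsilon$. They are $O(U^{-2}\tau^\sigma)$ on $U\le|u|\le2U$. By partial summation, the ranges $|u|\le2\varepsilon$ and $|u|\ge1/\varepsilon$, cut off smoothly, contribute $O(\varepsilon\tau^{\sigma+1/2})$. The constant here is independent of $\varepsilon$.

The remaining part has a smooth amplitude with compact support in $u\neq0$. We apply Poisson summation, followed by the method of stationary phase [8, §7.7]. The $k$-th Fourier integral has phase $\tau(\Phi(u)-2\pi ku)$. For small $\varepsilon$, it has a stationary point in the support exactly when $0<|k|<m/2$, with $k>0$ in the quadratic case. This point is $u_k=\tan(\pi k/m)$, and the phase there equals $\omega_k\tau$, where
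$$\omega_k=2m\log\cos(\pi k/m).$$
Repeated integration by parts shows that the sum of all the other integrals is negligible. We obtain
$$\tau^{-\sigma-1/2}H_W(\ell_0+i\tau)=\sum_kE_k\,u_k^\sigma\,\hat\mu_k\,e^{i\omega_k\tau}+O(\varepsilon)+o(1),$$
$$E_k=e^{i\pi/4}g(u_k)\sqrt{2\pi/\Phi''(u_k)}\ne0 .$$

By (5.1), the left side tends to zero. As $\varepsilon$ is arbitrary, the trigonometric polynomial on the right vanishes identically. The frequencies $\omega_k$ with $0<k<m/2$ are distinct.

In the quadratic case this gives $\hat\mu_k=0$, and $\hat\mu_{-k}$ is its complex conjugate. In the linear case it gives $E_k\hat\mu_k+(-1)^\sigma E_{-k}\hat\mu_{-k}=0$. We use both $\sigma=1$ and $\sigma=2$, with the same $\ell_0$, and reach the same conclusion. Thus
$$\hat\mu_k=0,\qquad 0<|k|<m/2. \tag{5.2}$$

**Step 4: the positions of the nodes.** Put $n=m/2$ and $z_j=e^{2\pi ia_j}$. For $|k|<n$, the function $e^{2\pi iky}/S(y)$ has period 1 and tends to zero as $\operatorname{Im}y\to\pm\infty$. Its residues in a period strip therefore add up to zero. The signs of $S'(a_j)$ alternate, so $\sum_j(-1)^j\mu_jz_j^k=0$. With (5.2), this yields
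$$\sum_{j\text{ even}}\mu_jz_j^k=\sum_{j\text{ odd}}\mu_jz_j^k=0,\qquad 0<|k|<n.$$

Consider the $n\times n$ matrix $(\sqrt{\mu_j}\,z_j^k)$, with $j$ of a fixed parity and $0\le k<n$. Its columns are orthogonal and have equal norms, so its rows are orthogonal too. This means that $(z_j/z_{j'})^n=1$ whenever $j-j'$ is even. The $n$ points of each parity are thus equally spaced in a period, and $\xi_{s+2}-\xi_s=1/n$. ∎

In view of (2.6), the proposition shows that for a real sequence whose gaps have minimal period at least 3, even the single coefficient $B_0(N)$ fails to be quasi-rational.

## 6. The case of finitely many additional eigenvalues

Propositions 2 and 3 show that, under (i) or (ii), we have $x_{2k}=p(k)$ and $x_{2k+1}=q(k)$ for large $k$, with $p,q$ as in (iv). We adopt the normal form (3.1). It remains to rule out a point $x_*$ of the grid lying outside $p(\mathbb Z)\cup q(\mathbb Z)$.

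For $n,n'\ge1$, the quantity $T(n,n')=\langle X(n,n')\rangle$ is given by
$$T(n,n')=\frac{2\binom{n+n'-2}{n-1}}{(1-\delta)_{n-1}(\delta)_{n'}}\times\begin{cases}1&\text{(linear)},\\ 1/(a+b)_{n+n'-1}&\text{(quadratic)}.\end{cases} \tag{6.1}$$
This follows by induction from (2.4), with $u=q(n'-1)$ and $v=p(n-1)$. The initial values are $T(1,1)=2/(q(0)-p(0))$ and $T(n,0)=T(0,n)=0$ for $n\ge2$.

Call a sequence of sets $X_{(L)}$ a *lattice family* if it is obtained from $X(L+i,L+i')$ by deleting a fixed finite set, for fixed $i,i'$ and some admissible $a,b$. For every lattice family, $\langle X_{(L)}\rangle/T(L,L)$ is rational in $L$ for large $L$. Without deletions this follows from (6.1), in which integer shifts of $a,b,n,n'$ produce nonzero rational factors. A fixed point $u$ is then deleted by means of (2.4), with $v$ the last point of one sub-lattice.

We claim that
$$\langle X_{(L)}\cup\{x_*\}\rangle/T(L,L)\quad\text{is quasi-rational for every lattice family.} \tag{6.2}$$
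By Lemma 1(a), this holds for the family formed by a tail of the grid. Any other family is reached from this one by adding and removing a bounded number of lattice points $u$. Each of them is either fixed or of the form $p(L+i)$ or $q(L+i)$. By (2.4),
$$(u-x_*)\langle X\cup\{u,x_*\}\rangle=\langle X\cup\{x_*\}\rangle-\langle X\cup\{u\}\rangle. \tag{6.3}$$
So each such step preserves the property, which proves (6.2). We may now choose $a$ and $b$ in their classes modulo $\mathbb Z$ as we please, provided they are admissible.

**The linear case.** Choose $0<\delta<1$ and $a<x_*-1$. Translate so that $a=0$, and hence $x_*>1$. Put
$$\rho(j)=\frac{\langle X(j+1,j+1)\cup\{x_*\}\rangle}{T(j+1,j+1)}.$$
By (6.1),
$$\frac{T(j+1,j)}{T(j+1,j+1)}=\frac{j+\delta}2,\qquad \frac{T(j,j)}{T(j+1,j)}=\frac{j(j-\delta)}{2j-1}.$$
Two applications of (6.3) therefore give
$$(j-x_*)(j+\delta-x_*)\,\rho(j)=\frac{j(j^2-\delta^2)}{4j-2}\,\rho(j-1)-\frac{3j+\delta}2+x_*. \tag{6.4}$$

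By (6.2), $\rho$ is quasi-rational. The average of the rational functions that represent it is a rational solution of (6.4), which we still call $\rho$. Comparison at infinity gives $\rho(j)\sim-2/j$, so $\rho$ has a pole.

Let $j_0$ and $j_1$ be the leftmost and rightmost poles in one class modulo $\mathbb Z$. At $j=j_0$ the function $\rho(j-1)$ is regular. So (6.4) forces $j_0\in\{x_*,\,x_*-\delta,\,\frac12\}$, and hence $j_1\ge j_0>0$.

At $j=j_1+1>1$, the left side of (6.4) is regular, and the coefficient of $\rho(j-1)$ is finite and nonzero. Hence $\rho$ is regular at $j_1$, a contradiction.

**The quadratic case.** Since $a+b\notin\mathbb Z$, we can choose admissible values with $0<a+b<1$. If $2a\in\mathbb Z$, take $a\in\{0,\frac12\}$ first. If in addition $2b\in\mathbb Z$, then $b=\frac12-a\ge0$. The case where only $2b$ is an integer is symmetric.

Write $x=\xi^2$, and introduce the following entire functions of $x$:
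$$F(x)=\frac1{\Gamma(a+\xi)\Gamma(a-\xi)\Gamma(b+\xi)\Gamma(b-\xi)},\qquad f_0(x)=\frac{2\cos2\pi\xi-\cos2\pi a-\cos2\pi b}{\cos2\pi a-\cos2\pi b}.$$
The zeros of $F$ are simple and are the points $p(k),q(k)$ with $k\ge0$. At these points $f_0=f$. Moreover, $f_0(x)=\pm1$ only on $p(\mathbb Z)\cup q(\mathbb Z)$.

Let $\Pi_L(x)=\prod_{y\in X(L,L)}(y-x)$. By definition,
$$\Pi_L(x_*)\,\langle X(L,L)\cup\{x_*\}\rangle=f(x_*)-\sum_{y\in X(L,L)}\frac{f(y)\,\Pi_L(x_*)}{\Pi_L'(y)\,(x_*-y)}. \tag{6.5}$$
Up to a constant factor, $\Pi_L=F/\mathcal K_L$, where
$$\mathcal K_L(x)=\prod_{k\ge L}\Big(1-\frac x{p(k)}\Big)\Big(1-\frac x{q(k)}\Big).$$
We have $\mathcal K_L\to1$ pointwise, and $|\mathcal K_L|\le1$ on $X(L,L)$ for large $L$.

The reflection formula gives, for large $\xi$ with $\operatorname{Re}\xi\ge0$,
$$\frac1{|F(\xi^2)|}\asymp\frac{|\xi|^{2a+2b-2}}{|\sin\pi(a-\xi)\,\sin\pi(b-\xi)|}.$$
The terms of (6.5) at $y=p(k)$ and $y=q(k)$ are thus $O(k^{2a+2b-3})$, uniformly in $L$. This bound is summable. The same estimate shows that $f_0/F\to0$ on a sequence of circles whose radii tend to infinity.

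By dominated convergence and the residue theorem, the right side of (6.5) tends to
$$f(x_*)-F(x_*)\sum_{F(y)=0}\frac{f_0(y)}{F'(y)(x_*-y)}=f(x_*)-f_0(x_*).$$
This limit is finite. It is also nonzero, because $f(x_*)=\pm1$ and $x_*\notin p(\mathbb Z)\cup q(\mathbb Z)$.

On the other hand, (6.1) and Stirling's formula give $\Pi_L(x_*)\,T(L,L)\sim CL^{a+b}$ with $C\ne0$. By (6.2), on each residue class the left side of (6.5) is either eventually zero or asymptotic to $C'L^{a+b+n}$, with $C'\ne0$ and $n\in\mathbb Z$. Since $a+b\notin\mathbb Z$, it cannot have a finite nonzero limit.

This contradiction shows that $x_*$ does not exist, and completes the proof of the theorem. ∎

## 7. Conclusions

We have determined all the grids whose truncations give PST chains with rational fields and squared couplings. They are the linear bi-lattices of [17] and the quadratic bi-lattices of [10], up to finitely many changes made inside $p(\mathbb Z)\cup q(\mathbb Z)$. For these grids, all the recurrence coefficients are rational in both the site and the length. For every other grid, rationality fails already at $B_0$ or $U_1$. This happens, for instance, for $x_s=s^3$, for the tri-lattice $0,1,2,5,6,7,10,\dots$, and for any bi-lattice with an eigenvalue added outside its sub-lattices.

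The classification concerns a fixed grid that is bounded below. It does not cover spectra that grow at both ends or whose parameters vary with $N$, such as the para-Bannai–Ito spectra [12]. Nor does it cover coefficients rational in $q^N$, such as those of [11]. We leave these cases open.
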